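\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\Z{\mathbb{Z}}
\def\xbar{\bar x}
\def\ybar{\bar y}
\def\a{\alpha}
\def\eps{\varepsilon}
\def\B{\mathcal{B}}
\def\semidirect{\rtimes}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Collapse without Divisibility]{Collapse without Divisibility in
Triangles of Baumslag-Solitar Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock proved that a triangle of Baumslag-Solitar groups is
non-developable, with listed exceptions, if one of its six parameters
divides its partner.  He asked whether the other triangles are always
developable.  We show that they are not, by weakening divisibility to a
congruence.  If two of the three pairs of parameters are fixed, with ratios
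other than $\pm1$, and so is a fifth parameter, then every arithmetic
progression contains a subprogression of values of the sixth for which the
generators have finite order.  In particular, a triangle of three
non-Hopfian Baumslag-Solitar groups can be finite.  We also prove an
arithmetic sufficient condition for developability.  Whether some triangle
without divisibility is developable remains open; we relate this in both
directions to problems of Mahler's type on powers of rational numbers.
\end{abstract}

\maketitle

For nonzero integers $a,\dots,f$, let
\begin{equation}
\label{eq-G}
G=G(a,b;c,d;e,f):=
\bigl\langle x,y,z \bigm|
(x^a)^y=x^b,\ (y^c)^z=y^d,\ (z^e)^x=z^f
\bigr\rangle,
\end{equation}
where $x^y=\ybar xy$ and a bar denotes an inverse.  This is the direct limit
of a triangle of groups \cite{Stallings} with trivial face group, infinite
cyclic edge groups, and the Baumslag-Solitar groups
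$BS(a,b)=\langle x,y\mid (x^a)^y=x^b\rangle$, $BS(c,d)$ and $BS(e,f)$ at the
vertices.  Following Allcock \cite{Allcock}, we call the two members of each
pair of parameters partners, and call $G$ developable if the three vertex
groups inject into it.

The main theorem of \cite{Allcock} settles developability when some
parameter divides its partner.  In that case $G$ is non-developable except
in five families, in each of which at least two pairs have the form
$(k,\pm k)$.  Allcock asked whether the remaining triangles are ever
developable, and whether they always are.  Our main result answers the
second question in the negative.  For the triangle to collapse, $b/a$ need
not be an integer or the reciprocal of one.  It is enough for $a/b$ to be
very close to a fixed integer, in the $p$-adic sense, at the primes dividing
its numerator.

\begin{theorem}
\label{thm-collapse}
Let $A,l,v,c,d,e,f$ be nonzero integers with $d\neq\pm c$ and $f\neq\pm e$.
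There is an explicitly computable $L\geq1$, depending only on them, with the
following property.  If $B\neq0,\pm A$ and
\begin{equation}
\label{eq-congruence}
vB\equiv1\pmod{A^L},
\end{equation}
then $x$, $y$ and $z$ have finite order in $G(Al,Bl;c,d;e,f)$.  So this
group is not developable.  It is finite and solvable if $|l|=(c,d)=(e,f)=1$,
and infinite otherwise.
\end{theorem}

When $A=\pm1$ the congruence is vacuous, and we recover Allcock's theorem
for all triangles having no pair $(k,\pm k)$.  When $|A|>1$ the examples are
new, and there are so many that no congruence conditions on $b$ can
guarantee developability:

\begin{corollary}
\label{cor-dense}
Fix nonzero $a,c,d,e,f$ with $d\neq\pm c$ and $f\neq\pm e$.  Then every
arithmetic progression contains an arithmetic progression of values of $b$
for which $x$, $y$ and $z$ have finite order in $G(a,b;c,d;e,f)$.
\end{corollary}

Thus the $b$ for which $G$ is non-developable have positive lower density,
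and include a dense open set in the profinite topology on $\Z$.  For a
concrete example we will show that
\begin{equation}
\label{eq-example}
\bigl|G(2,b;2,3;2,3)\bigr|=(b-2)\bigl(3^{b-2}-2^{b-2}\bigr)
\end{equation}
whenever $b=2^L+1$ with $L\geq10^{10^{10^{10^8}}}$.

The first collapsing triangle was Hirsch's $G(1,2;1,2;1,2)$, which is
trivial \cite{Higman}.  The finiteness theorems of Mennicke \cite{Mennicke},
Post \cite{Post} and Allcock \cite{Allcock} all require a parameter equal to
$\pm1$.  More recent work on related presentations includes \cite{CiW},
\cite{CuW} and \cite{PS}, but we know of no earlier result deciding the
developability of a triangle in which no parameter divides its partner.
Neumann \cite{Neumann} claimed that $G$ is infinite when $2\leq a\leq|b|$,
$2\leq c\leq|d|$ and $2\leq e\leq|f|$.  Allcock located an error in the
proof and observed that $G(2,3;2,3;2,4)$ is not developable.  That group is
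nevertheless infinite, by the last part of theorem~\ref{thm-collapse}.  The
groups \eqref{eq-example} show that the claim of infiniteness is itself
false.

Our second result says that every collapse comes from an arithmetic
coincidence.  Define $\kappa(a,b)$ as the largest real number $\kappa$ such
that
\begin{equation}
\label{eq-kappa}
|am_1|+\sum_{i=1}^{n-1}|am_{i+1}-bm_i|\geq\kappa n,
\end{equation}
and the same inequality with $a$ and $b$ exchanged, hold for all $n\geq1$
and all nonzero integers $m_1,\dots,m_n$.  It is small when some sequence of
integers starts small and follows a geometric progression of ratio
$(b/a)^{\pm1}$ for a long time with little error.  It vanishes if one of
$a,b$ divides the other.  Also, \eqref{eq-congruence} forces
$\kappa(A,B)\leq(|Av|+1)/(L+1)$: if $vB\neq1$, take $m_1=v$ and
$m_{i+1}=(vB-1)B^{i-1}/A^i$ for $1\leq i\leq L$.

\begin{theorem}
\label{thm-developable}
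If $\kappa(a,b)\,\kappa(c,d)\,\kappa(e,f)\geq27$ then $G(a,b;c,d;e,f)$ is
developable.
\end{theorem}

Since $\kappa(ja,jb)=|j|\,\kappa(a,b)$, it follows that
$G(ja,jb;c,d;e,f)$ is developable for all large $j$ as soon as the three
constants are positive.  So a single pair with $\kappa>0$ would answer
Allcock's first question affirmatively, and his divisibility condition would
be the only obstruction to survive scaling if the following had a positive
answer.

\begin{question}
Is $\kappa(a,b)>0$ whenever neither of $a,b$ divides the other?
\end{question}

We expect so, but we cannot prove it for any pair.  In particular, we do not
prove that any triangle without divisibility is developable.  Our last
theorem shows that some number theory of this kind is unavoidable, even for
proving that a triangle with relatively prime pairs is infinite.

\begin{theorem}
\label{thm-orbits}
Suppose $0<a<b$, $0<c<d$, $0<e<f$ and $(a,b)=(c,d)=(e,f)=1$.  Define
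positive integers
$$
h=c^{2f^2}\bigl((d/c)^{f^2}-(d/c)^{e^2}\bigr)
\quad\hbox{and}\quad
h'=(d/c)^{ef}h.
$$
If $G$ is infinite, then there do not exist positive integers $N_i,N_i'$ and
digits $\eps_i\in\{0,1\}$ satisfying
\begin{equation}
\label{eq-orbits}
a^hN_{i+1}=b^hN_i+\eps_i
\quad\hbox{and}\quad
a^{h'}N'_{i+1}=b^{h'}N'_i+\eps_i
\quad\hbox{for all $i\geq0$.}
\end{equation}
\end{theorem}

For $a>1$, each of these recurrences is an instance of the approximate
multiplication problem of Dubickas and Mossinghoff \cite{DM}, which is
closely related to Mahler's problem on the powers of $3/2$ \cite{Mahler}.
Such recurrences are expected to have no infinite solutions in positive
integers, but this is open even for $3N_{i+1}=4N_i+\eps_i$; see \cite{AEV}.
Excluding a simultaneous solution of two of them is formally easier, but we
know no way to do that either.  An unpublished computation of Jabara,
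reported in \cite{Allcock}, indicates that $G(2,3;2,3;2,3)$ and
$G(3,4;3,4;3,4)$ are infinite.  We have neither checked nor used it; by
theorem~\ref{thm-orbits} it would settle two cases of the simultaneous
problem.

We use the following facts from \cite[theorem~2 and lemma~11]{Allcock}.
Suppose the three pairs are relatively prime, none is $(\pm1,\pm1)$, and
$x,y,z$ have finite order in $G$.  Then $G$ is finite and solvable.  If also
$a<b$, $c<d$ and $e<f$, then the order of $y$ divides
$(d-c)^2(d^{f-e}-c^{f-e})$.  Apart from these we need only standard facts
such as Britton's and van Kampen's lemmas \cite{LS}.

\section{The relatively prime case}
\label{sec-coprime}

Throughout this section the parameters are positive, $(a,b)=(c,d)=(e,f)=1$,
and $a\neq b$, $c<d$, $e<f$.  We write $t=a/b$ and $\mu=d/c$, and $K$ for
the subgroup $\langle z,x\rangle$ of $G$.  Congruences modulo powers of $a$
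are taken in the ring $\Z[1/b]$.  By relative primality,
\begin{equation}
\label{eq-rule}
y^qz^r=z^ry^{q\mu^r}
\quad\hbox{whenever $q$, $r$ and $q\mu^r$ are integers,}
\end{equation}
and likewise after cyclic permutation of the generators.

As in \cite{Allcock}, the aim is to put a power of one generator into the
subgroup generated by the other two.  The next lemma, a variant of the
argument for \cite[lemma~4]{Allcock}, shows that this is enough.

\begin{lemma}
\label{lem-finite-order}
If $y^n\in K$ for some $n\neq0$, then $x$, $y$ and $z$ have finite order.
\end{lemma}

\begin{proof}
Write $y^n$ as a word in $z$ and $x$, with $k$ letters $x^{\pm1}$, and set
$i=(ef)^k$.  Then $y^n$ conjugates $z^i$ to $z^j$ for some positive integer
$j$.  With $N=nc^{i+j}$ we have
$$
(y^N)^{z^i}=y^{N\mu^i}\quad\hbox{and}\quad(y^N)^{z^j}=y^{N\mu^j}.
$$
Conjugating the first equation by $y^n$ and comparing with the second gives
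$y^{N\mu^i}=y^{N\mu^j}$.  So $y$ has finite order if $i\neq j$.  If $i=j$
then $z^i$ commutes with $y^n$, hence with $y^N$.  Then $y^N=y^{N\mu^i}$,
and again $y$ has finite order.  Finally, if $y^m=1$ with $m>0$ then
$x^{a^m}=x^{b^m}$.  So $x$ has finite order, and in the same way so does $z$.
\end{proof}

We will study the right action of $K$ on the cosets $K\ybar^N$.  The first
tool is a way to recognize such cosets.  If $W$ is a word in $x$, $\xbar$
and $\ybar$, say $W=x^{k_N}\ybar\cdots\ybar x^{k_1}\ybar x^{k_0}$, define
$$
\val(W)=k_0+k_1t+\cdots+k_Nt^N\in\Z[1/b].
$$

\begin{lemma}
\label{lem-value}
If $W$ has $N$ letters $\ybar$ and $p$ is an integer congruent to $\val(W)$
modulo $a^N$, then $KW=K\ybar^Nx^p$.
\end{lemma}

\begin{proof}
This is clear for $N=0$.  Otherwise write $W=W_1\ybar x^k$, so that
$\val(W)=k+t\val(W_1)$.  Since $(a,b)=1$, the integer $p-k$ is divisible by
$a$.  So $p_1=(p-k)/t$ is an integer, and it is congruent to $\val(W_1)$
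modulo $a^{N-1}$.  Using $\ybar x^{p-k}=x^{p_1}\ybar$ and induction,
\[
K\ybar^Nx^p=K\ybar^{N-1}x^{p_1}\ybar x^k=KW_1\ybar x^k=KW.\qedhere
\]
\end{proof}

The hypothesis of this lemma depends only on $b$ modulo $a^N$.  This is the
same phenomenon that underlies the $a$-adic limits of Baumslag-Solitar
groups studied by Guyot and Stalder \cite{GS}.

The second tool is a word involving $x$, whose exponent sum in $y$ changes
under conjugation by $z^{ef}$ just as that of a power of $y$ does.  Set
\begin{align*}
q_0&=c^{2f^2}\bigl(\mu^{f^2}-\mu^{ef}\bigr),&q_0'&=q_0\mu^{e^2},\\
q_1&=c^{2f^2}\bigl(\mu^{ef}-\mu^{e^2}\bigr),&q_1'&=q_1\mu^{f^2}.
\end{align*}
Since $q_0$ and $q_1$ are positive multiples of $c^{f^2}$, all four numbers
are positive integers.  They are chosen so that
$$
q_0+q_1=h\quad\hbox{and}\quad q_0'+q_1'=\mu^{ef}h=h',
$$
where $h$ and $h'$ are given by the formulas in theorem~\ref{thm-orbits}.
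Define
\begin{align*}
w&=x\,\ybar^{q_1}\xbar^2\ybar^{q_0}x,
&\phi&=\val(w)=1-2t^{q_0}+t^{h},\\
w'&=x\,\ybar^{q_1'}\xbar^2\ybar^{q_0'}x,
&\phi'&=\val(w')=1-2t^{q_0'}+t^{h'}.
\end{align*}

\begin{lemma}
\label{lem-blocks}
Conjugation by $z^{ef}$ carries $\ybar^h$ to $\ybar^{h'}$ and $w$ to $w'$.
\end{lemma}

\begin{proof}
The first claim is a case of \eqref{eq-rule}.  For the second, move the power
of $z$ in $wz^{ef}$ to the left, using in turn
\begin{gather*}
xz^{ef}=z^{e^2}x,\qquad
\ybar^{q_0}z^{e^2}=z^{e^2}\ybar^{q_0'},\qquad
\xbar^2z^{e^2}=z^{f^2}\xbar^2,\\
\ybar^{q_1}z^{f^2}=z^{f^2}\ybar^{q_1'},\qquad
xz^{f^2}=z^{ef}x.
\end{gather*}
The result is $z^{ef}w'$.
\end{proof}

Theorems~\ref{thm-collapse} and~\ref{thm-orbits} both come from the next
lemma.

\begin{lemma}
\label{lem-key}
Let $P$ be a positive integer, $S=f^{2P}$ and $J=d^S$.  Suppose there are
distinct integers $p,p'\in[-P,P]$ and digits
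$\eps_0,\dots,\eps_{J-1}\in\{0,1\}$ with
\begin{equation}
\label{eq-expansions}
p\equiv\phi\sum_{i<J}\eps_it^{ih}\pmod{a^{Jh}},\qquad
p'\equiv\phi'\sum_{i<J}\eps_it^{ih'}\pmod{a^{Jh'}}.
\end{equation}
Then $x$, $y$ and $z$ have finite order.
\end{lemma}

\begin{proof}
Let $w_i$ be $w$ if $\eps_i=1$ and $\ybar^h$ if $\eps_i=0$.  For
$0\leq j\leq J$, the word $W_j=w_{j-1}\cdots w_1w_0$ has $jh$ letters
$\ybar$, and
$$
\val(W_j)=\phi\sum_{i<j}\eps_it^{ih}\equiv p\pmod{a^{jh}}.
$$
So $KW_j=K\ybar^{jh}x^p$ by lemma~\ref{lem-value}.  Similarly
$KW_j'=K\ybar^{jh'}x^{p'}$, where $W_j'$ is built in the same way from $w'$
and $\ybar^{h'}$.  Lemma~\ref{lem-blocks} gives $KW_jz^{ef}=KW_j'$.
Therefore $g=x^pz^{ef}\xbar^{p'}$ satisfies
\begin{equation}
\label{eq-action-of-g}
K\ybar^{jh}g=K\ybar^{jh'}\qquad(0\leq j\leq J).
\end{equation}

Now set $r=e^{P+p}f^{P-p}$ and $r'=e^{P+p'}f^{P-p'}$.  These are distinct
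integers between $1$ and $S$.  Both $(z^r)^{x^p}$ and $(z^{r'})^{x^{p'}}$
equal $z^{(ef)^P}$, so
$$
z^rg=gz^{r'}.
$$
We apply the two sides of this relation to $K\ybar^{jh}$, with $j=c^S$.  The
numbers $j$, $j\mu^r$ and $j\mu^{r'}$ are integers between $1$ and $J$.  So
\eqref{eq-rule} and \eqref{eq-action-of-g} give
\begin{align*}
K\ybar^{jh}z^rg&=K\ybar^{j\mu^rh}g=K\ybar^{j\mu^rh'},\\
K\ybar^{jh}gz^{r'}&=K\ybar^{jh'}z^{r'}=K\ybar^{j\mu^{r'}h'}.
\end{align*}
Hence $y^n\in K$ for $n=jh'(\mu^r-\mu^{r'})\neq0$, and
lemma~\ref{lem-finite-order} applies.
\end{proof}

\begin{lemma}
\label{lem-coprime}
Let $v$ be an integer with $u=av\geq2$, and set
$$
P=u^{h'},\qquad S=f^{2P},\qquad L_0=h'd^S.
$$
If $vb\equiv1\pmod{a^{L_0}}$ then $x$, $y$ and $z$ have finite order.  The
number $L_0$ does not depend on $b$.
\end{lemma}

\begin{proof}
The last statement is clear from the definitions.  The hypothesis gives
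$t\equiv u\pmod{a^{L_0}}$.  So the integers
$$
p=1+u^{q_0}(u^{q_1}-2)\quad\hbox{and}\quad p'=1+u^{q_0'}(u^{q_1'}-2)
$$
are congruent to $\phi$ and $\phi'$ modulo $a^{L_0}$.  Since $u\geq2$,
$q_0'>q_0$ and $q_1'>q_1\geq1$, we have $1\leq p<p'\leq P$.  Apply
lemma~\ref{lem-key} with $\eps_0=1$ and all other $\eps_i=0$, noting that
$Jh<Jh'=L_0$.
\end{proof}

\begin{remark}
For $G(2,b;2,3;2,3)$ and $v=1$ we have $u=2$ and
$h'=2^33^{15}-2^83^{10}<10^8$.  So $2P<10^{10^8}$, $S<10^{2P}$ and
$L_0<10^S$, and the lemma applies to the values of $b$ in
\eqref{eq-example}.  The bound on the order of $y$ quoted in the
introduction now gives $y=1$.  What remains is
$\langle z,x\mid x^{b-2}=1,\ (z^2)^x=z^3\rangle$, which is a semidirect
product of cyclic groups of orders $3^{b-2}-2^{b-2}$ and $b-2$.  This proves
\eqref{eq-example}.
\end{remark}

\begin{proof}[Proof of theorem~\ref{thm-orbits}:]
Suppose \eqref{eq-orbits} holds.  Then $M_i=-b^hN_i$ satisfies
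$M_i=\eps_i+t^hM_{i+1}$, so for all $k,J\geq0$ we have
$$
M_k\equiv\sum_{i<J}\eps_{k+i}t^{ih}\pmod{a^{Jh}}.
$$
The same holds with $N_i'$ and $h'$ in place of $N_i$ and $h$.  So for every
$k$ and $J$, the integers $p=-b^h\phi N_k$ and $p'=-b^{h'}\phi'N_k'$ satisfy
\eqref{eq-expansions} with the digits $\eps_k,\eps_{k+1},\dots$.

The integer $b^{h'}\phi'$ is nonzero, being congruent to $a^{h'}$ modulo
$b$.  Also $N_k=O\bigl((b/a)^{kh}\bigr)$, while $N_k'\geq(b/a)^{kh'}$ and
$h'>h$.  So $p\neq p'$ when $k$ is large.  By lemma~\ref{lem-key}, $x$, $y$
and $z$ have finite order.  Hence $G$ is finite, by the result of
\cite{Allcock} quoted in the introduction.
\end{proof}

\section{The General Case}
\label{sec-general}

Here we remove the assumptions of positivity and relative primality.  We do
this by passing to powers of the generators, a device taken from
\cite{Allcock}.  Write
$$
(a,b;c,d;e,f)=(Al,Bl;Cm,Dm;En,Fn)
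$$
with $l,m,n>0$ and $(A,B)=(C,D)=(E,F)=1$.  For $k>0$, the element $y^k$
conjugates $x^{lA^k}$ to $x^{lB^k}$, and likewise cyclically.  It follows
that $x^{2l}$, $y^{2m}$ and $z^{2n}$ satisfy the relations of
\begin{equation}
\label{eq-H}
H=G\bigl(A^{2m},B^{2m};C^{2n},D^{2n};E^{2l},F^{2l}\bigr).
\end{equation}
In particular, if $G$ is developable then $H$ is infinite.  So any
developable triangle without divisibility, relatively prime or not, would
yield a case of theorem~\ref{thm-orbits} with all parameters larger than $1$.

\begin{lemma}
\label{lem-infinite}
Suppose $b\neq\pm a$, $d\neq\pm c$ and $f\neq\pm e$.  If one of $l,m,n$
exceeds $1$, then $G$ is infinite.
\end{lemma}

\begin{proof}
By cyclic symmetry we may suppose $l>1$.  Then $N=|F^l-E^l|$ is larger than
$1$ and prime to $EF$, and $M=|D^N-C^N|$ is larger than $1$ and prime to
$CD$.  Form
$$
\langle z\rangle\semidirect\langle x\rangle=\Z/N\semidirect\Z/l
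\quad\hbox{and}\quad
\langle y\rangle\semidirect\langle z\rangle=\Z/M\semidirect\Z/N,
$$
where $x$ acts as multiplication by $F/E$ and $z$ as multiplication by
$D/C$.  Their free product amalgamated along $\langle z\rangle$ is infinite,
because $\langle z\rangle$ is proper in both factors.  It satisfies the last
two relations of \eqref{eq-G} by construction, and the first because
$x^a=x^b=1$.  So it is a quotient of $G$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-collapse}:]
Negating $l$ does not change the group, so we take $l>0$.  Inverting $z$
exchanges $c$ with $d$, and inverting $x$ exchanges $e$ with $f$; neither
affects the other two pairs.  So we may suppose $|c|<|d|$ and $|e|<|f|$.  If
$A=\pm1$ then \eqref{eq-congruence} holds for every $v$, and we take $v=2$.
Thus $|Av|\geq2$ in all cases.

Let $L_0$ be the number given by lemma~\ref{lem-coprime} for the group
\eqref{eq-H}, with $v^{2m}$ in place of $v$, and let $L=2mL_0$.  This does
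not depend on $B$.  If $B\neq0,\pm A$ satisfies \eqref{eq-congruence} then
$(A,B)=1$, so $H$ satisfies the assumptions of section~\ref{sec-coprime}.
Furthermore $v^{2m}B^{2m}\equiv1$ modulo $(A^{2m})^{L_0}$.  So the generators
of $H$ have finite order, and therefore so do $x,y,z\in G$.  The last
sentence of the theorem follows from the quoted result of \cite{Allcock} if
$l=m=n=1$, and from lemma~\ref{lem-infinite} otherwise.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor-dense}:]
Let the progression be $b_0+M\Z$.  After shrinking it we may suppose $a|M$.
Put $l=(a,b_0)$, $a=Al$ and $b_0=B_0l$.  Factor $M/l$ as $M_1M_2$, where
$M_1$ divides a power of $A$ and $M_2$ is prime to $A$.  Since $(A,B_0)=1$,
there is a nonzero $v$ with $vB_0\equiv1\pmod{M_1}$.  It is prime to $A$
because $A|M_1$.  Take $L$ from theorem~\ref{thm-collapse}, enlarged so that
$M_1|A^L$.  By the Chinese remainder theorem, the conditions
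$$
vB\equiv1\pmod{A^L}\quad\hbox{and}\quad B\equiv B_0\pmod{M_2}
$$
define an arithmetic progression, and they imply $Bl\in b_0+M\Z$.
Theorem~\ref{thm-collapse} applies on any subprogression that avoids $0$ and
$\pm A$.
\end{proof}

\section{Developable Triangles}
\label{sec-developable}

We prove theorem~\ref{thm-developable} by a curvature count in the manner of
Pride \cite{Pride} and Gersten and Stallings \cite{Stallings}.  Their
theorems do not apply directly.  Each vertex group has a relation with four
syllables, so the three angles of the triangle are at least $\pi/2$.  We get
around this by letting the angle at a corner of a diagram depend on the
exponents that meet there.

Suppose $\kappa(a,b)>0$ and set $\a=\kappa(a,b)/3$.  Consider a cyclic word
$W=x^{p_1}y^{q_1}\cdots x^{p_k}y^{q_k}$ with $k\geq1$ and all exponents
nonzero.  The powers $x^{p_i}$ and $y^{q_i}$ are its \emph{syllables}, and a
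\emph{corner} is a place where two syllables meet.  A corner between $x^p$
and $y^q$, in either order, is \emph{sharp} if $|p|>\a|q|$.

\begin{lemma}
\label{lem-four-corners}
If $W=1$ in $BS(a,b)$ then $W$ has at least four sharp corners.
\end{lemma}

\begin{proof}
Repeated use of Britton's lemma matches the letters $y$ of $W$ with the
letters $\ybar$, without crossings.  For each matched pair, $W$ reads
cyclically as $\ybar UyV$, where $U=x^{am}$ and $V=x^{-bm}$ in $BS(a,b)$ for
some integer $m$, possibly $0$.  Write $W$ around a circle, join matched
letters by disjoint chords, and let $T$ be the dual tree.

Reading $W$ makes a tour of $T$ that crosses each edge twice, once with a
$y$ and once with a $\ybar$.  So each syllable $y^q$ traces a path without
backtracking, that is, a geodesic of length $|q|$.  Each $x$-syllable is
read at a vertex, and exactly one is read at each leaf.

Given an edge and one of its endpoints $v$, the corresponding \emph{branch}
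with \emph{root} $v$ consists of that edge and everything beyond it as seen
from $v$.  Its \emph{depth} is the greatest distance of its vertices from
$v$.  Its corners are those of the $x$-syllables read at its vertices other
than $v$.  A branch of depth $n$ is \emph{plain} if the tour of it reads
$\ybar^nx^py^n$ or $y^nx^p\ybar^n$.

More generally, suppose a branch of depth $i$ is a path, and one
$y$-syllable runs along all of it.  After possibly inverting $W$, and
possibly exchanging $y$ with $\ybar$ and $a$ with $b$, its tour reads
\begin{equation}
\label{eq-path}
\ybar^i\,x^p\,y\,x^{k_1}y\cdots x^{k_{i-1}}y,
\end{equation}
where $p\neq0$ but the $k_j$ may vanish.  The integers $m_1,\dots,m_i$
attached to its edges, starting from the leaf, satisfy
\begin{equation}
\label{eq-widths}
am_1=p,\qquad am_{j+1}-bm_j=k_j.
\end{equation}
If every $k_j$ is $0$ then no $m_j$ is.  So \eqref{eq-kappa} shows that
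\begin{equation}
\label{eq-plain}
|p|\geq3\a n\quad\hbox{for a plain branch of depth $n$ with $x^p$ at its
leaf.}
\end{equation}

In the first two steps below, $\B$ is a branch of depth $n$, and
$v_0,v_1,\dots,v_n$ is the path from a deepest leaf $v_0$ to the root.  We
write $x^p$ for the syllable at $v_0$, and $\B_i$ for the branch with root
$v_i$ that contains $v_0$.  For $0<i<n$, the \emph{side branches} at $v_i$
are the branches with root $v_i$ containing neither $v_{i-1}$ nor $v_{i+1}$.
They have depth at most $i$, by the choice of $v_0$.  Consequently:
\begin{itemize}
\item[$(*)$] if $0<i<n$, and a $y$-syllable adjacent to $x^p$ runs along
$v_0,\dots,v_i$ but does not reach $v_{i+1}$, then its length is at most
$2i$.
\end{itemize}

\emph{Step 1: if $\B$ is not plain then a corner of $x^p$ is sharp.}  Let
$i\geq1$ be maximal such that both syllables adjacent to $x^p$ run along
$v_0,\dots,v_i$.  Then $\B_i$ is plain, so $i<n$ and $|p|\geq3\a i$.  By
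$(*)$, one of the two syllables has length at most $2i$.  Its corner with
$x^p$ is sharp.

\emph{Step 2: if $\B$ has at most one sharp corner then $W$ has a
$y$-syllable of length greater than $2n$.}  One of the two corners of $x^p$
is not sharp.  Let $Y$ be the $y$-syllable at that corner, so $Y$ has length
at least $|p|/\a$.  If $\B$ is plain then we are done by \eqref{eq-plain}.
Otherwise, by step~1, the other corner of $x^p$ is sharp, and so it is the
only sharp corner of $\B$.  Let $i\leq n$ be maximal such that $Y$ runs
along $v_0,\dots,v_i$.

We claim there are no side branches at $v_j$ for $0<j<i$.  If there are,
choose a deepest one at $v_j$, of depth $n'$ say.  It has no sharp corners,
so it is plain by step~1, and the syllable $x^{p'}$ at its leaf has
$|p'|\geq3\a n'$.  The two syllables adjacent to $x^{p'}$ have exponents of
opposite signs; let $Y'$ be the one whose sign agrees with that of $Y$.  We
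have $Y'\neq Y$, since $Y$ is a geodesic through $v_{j-1},v_j,v_{j+1}$.  No
edge is crossed by two letters of the same sign, so $Y'$ uses neither of the
edges $v_{j-1}v_j$ and $v_jv_{j+1}$.  Therefore it stays in the side branches
at $v_j$, and has length at most $2n'$.  Its corner with $x^{p'}$ is then
sharp, a contradiction.

So $\B_i$ is a path, and we may use the notation of \eqref{eq-path} and
\eqref{eq-widths}.  If $k_j\neq0$, let $j'$ be the largest index less than
$j$ with $k_{j'}\neq0$, or $0$ if there is none.  The syllable preceding
$x^{k_j}$ is $y^{j-j'}$, and the corner between them is not sharp.  Hence
\begin{equation}
\label{eq-digits}
|k_j|\leq\a(j-j'),\quad\hbox{and so}\quad\sum_{j=1}^{i-1}|k_j|<\a i.
\end{equation}
Next, none of $m_1,\dots,m_i$ is $0$.  For $m_1\neq0$, and if $m_{j+1}$ were
the first to vanish then $k_j=-bm_j\neq0$.  Applying \eqref{eq-kappa}, with
$a$ and $b$ exchanged, to the geometric progression
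$m_j,m_{j-1},\dots,m_{j'+1}$ would give $|k_j|=|bm_j|\geq3\a(j-j')$,
contrary to \eqref{eq-digits}.

We may therefore apply \eqref{eq-kappa} to $m_1,\dots,m_i$.  It gives
$|p|+\sum|k_j|\geq3\a i$, so $|p|>2\a i$, and $Y$ has length greater than
$2i$.  By $(*)$ this forces $i=n$, which completes step~2.

\emph{Step 3.}  Suppose $W$ has at most three sharp corners.  Each edge of
$T$ determines two branches, and every corner belongs to exactly one of
them.  So one of the two has at most one sharp corner; orient the edge
toward the root of such a branch.  Being a finite tree, $T$ has a vertex $v$
toward which all incident edges point.  Let $n$ be the greatest depth of a
branch with root $v$.  Every vertex of $T$ is within distance $n$ of $v$, so
no geodesic is longer than $2n$.  This contradicts step~2, applied to a
deepest branch with root $v$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-developable}:]
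Set $\a=\kappa(a,b)/3$, $\beta=\kappa(c,d)/3$ and $\gamma=\kappa(e,f)/3$, so
that $\a\beta\gamma\geq1$.  Corners in the three vertex groups between
syllables $x^p$, $y^q$ and $z^r$ are called sharp when, respectively,
\begin{equation}
\label{eq-sharp}
|p|>\a|q|,\qquad|q|>\beta|r|,\qquad|r|>\gamma|p|.
\end{equation}
These three inequalities cannot hold simultaneously.

By a \emph{diagram} we mean a finite connected graph in the $2$-sphere, with
loops and multiple edges allowed, together with the following data.  Each
edge is oriented and labeled by a formal power of $x$, $y$ or $z$.  Each
face has a \emph{type}, $xy$, $yz$ or $zx$, which includes the letters on its
boundary, so its boundary word can be evaluated in the corresponding
Baumslag-Solitar group.  We require the result to be nontrivial for exactly
one face, called \emph{bad}; the other faces are \emph{good}.

Suppose $G$ is not developable.  Then a diagram exists, by van Kampen's
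lemma applied to a nontrivial element of a vertex group that dies in $G$.
We show that every diagram with the least possible number of edges has the
following properties.

(i) \emph{No edge has the same face on both sides.}  Removing such an edge
leaves two components.  If its label is $s$, then the face reads
$sU\bar sV$, where $U$ and $V$ are read around the components.  Keeping just
one component replaces this face by one reading $U$ or $V$.  If the face is
bad, then $U$ or $V$ is nontrivial, and we keep the corresponding component.
If it is good, then $U$ and $V$ are both trivial or both nontrivial.  We
keep the component bounding the bad face in the first case, and the other
component in the second.  Each time we get a smaller diagram.

(ii) \emph{No edge separates two faces of the same type.}  Otherwise erase
it.  The merged face is bad exactly if one of the two faces was.

(iii) \emph{No label has exponent $0$.}  If such an edge is not a loop,
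contract it.  If it is a loop, erase it together with everything on the side
not containing the bad face.

(iv) \emph{Every vertex has degree at least $3$.}  A graph without edges has
no bad face, and degree $1$ is excluded by (i).  If just two distinct edges
meet at a vertex of degree $2$, then they separate the same two faces.  By
(i) and (ii) they carry the same letter, so they can be merged.  The
remaining possibility is that the graph is a single loop.  Then both faces
would be bad by (iii), since the generators of a Baumslag-Solitar group have
infinite order.

(v) \emph{Consecutive edges of a good face carry different letters.}  A good
face has at least two edges, by (iii).  Suppose two consecutive ones $s,s'$
carry the same letter.  By (i) and (ii) they are distinct, and the faces
across them both have the same type $\tau$, namely the other type that
includes this letter.  Inside our face draw a new edge alongside the path
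$ss'$, labeled by the product of the labels on that path.  Give the new
triangular face the type $\tau$, and erase $s'$.  The result is a diagram
with the same number of edges, in which $s$ has type $\tau$ on both sides.
This contradicts (i) or (ii) for the new diagram.

Now take such a minimal diagram, with $n_0$ vertices, $n_1$ edges and $n_2$
faces, and count the sharp corners of its good faces.  By (iii) and (v), the
edges of a good face are the syllables of its boundary word.  So
lemma~\ref{lem-four-corners} provides at least $4(n_2-1)$ sharp corners.

At a vertex of degree $3$, the three faces have different types by (i) and
(ii).  So the edges there are labeled $x^p$, $y^q$ and $z^r$, and at most
two of the corners are sharp, by the remark after \eqref{eq-sharp}.  A
vertex of degree $\delta\geq4$ has only $\delta\leq2\delta-4$ corners
altogether.  Thus every vertex of degree $\delta$ contributes at most
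$2\delta-4$ sharp corners.  By Euler's formula their total number is at most
$$
4n_1-4n_0=4n_2-8<4(n_2-1),
$$
a contradiction.
\end{proof}

\begin{remark}
Here is our reason for expecting $\kappa(a,b)>0$ when $(a,b)=1$ and
$|a|,|b|\geq2$.  It is only a heuristic, and nothing above depends on it.
The errors $k_i=am_{i+1}-bm_i$ determine $m_1$ modulo $a^{n-1}$.  For small
$\eps>0$ there are $O\bigl((3/2)^n\bigr)$ error sequences with
$\sum|k_i|\leq\eps n$.  If the resulting residues behaved randomly, each
would have a nonzero representative of size at most $\eps n$ with
probability $O(n2^{-n})$.  Since $\sum n(3/4)^n$ converges, only finitely
many sequences should violate \eqref{eq-kappa} with $\kappa=\eps$.  Finitely
many exceptions cannot make $\kappa(a,b)$ vanish.
\end{remark}

\end{document}
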